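\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ceil}[1]{\left\lceil {#1} \right\rceil}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\vc}{\textsc{Minimum Vertex Cover}}
\newcommand{\rvc}{\textsc{Minimum Rectangle Vertex Cover}}
\newcommand{\ris}{\textsc{Maximum Rectangle Independent Set}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\text{\normalfont\scshape opt}}
\newcommand{\poly}{\text{\normalfont poly}}

\begin{document}

\title{An Almost-Linear Time EPTAS for\\ Minimum Vertex Cover in Rectangle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that, for any $n$ weighted axis-parallel rectangles in the plane, finds a $(1+\eps)$-approximate vertex cover of their intersection graph in $2^{\poly(1/\eps)}\cdot n^{1+o(1)}$ time. The best ratio previously published for polynomial time was $1.5+\eps$, and an EPTAS was available only for special families, such as unweighted non-crossing ones. The algorithm also handles connected unions of a fixed number of rectangles, and hence rectilinear polygons with a bounded number of corners. It rests on an additive approximation scheme for maximum weight independent set: a dynamic program whose subproblems are rounded to a family of almost-linear total size.
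\end{abstract}

\section{Introduction}

The subject of this paper is the \rvc\ problem. Its input is a family $\calR$ of $n$ weighted axis-parallel rectangles in the plane. The task is to delete rectangles of minimum total weight so that no two of the survivors meet. This is \vc\ in the intersection graph of $\calR$, with the rectangles supplied as part of the input, and it is NP-hard even without weights~\cite{FPT81}.

In general graphs, \vc\ is easy to approximate within a factor of $2$. No smaller constant is achievable under the Unique Games Conjecture~\cite{KR08}, and a recent preprint obtains the same threshold from $\mathrm{P}\neq\mathrm{NP}$~\cite{OAI26}. Planar graphs are at the other extreme. There Baker~\cite{Baker94} gave an efficient polynomial-time approximation scheme (EPTAS), that is, a $(1+\eps)$-approximation in $f(\eps)\cdot n^{O(1)}$ time, where the exponent does not depend on $\eps$.

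Bar-Yehuda, Hermelin and Rawitz~\cite{BHR11} carried Baker's method over to rectangles. They obtained an EPTAS, with running time $2^{\poly(1/\eps)}\cdot\poly(n)$, for unweighted families in which no two rectangles cross. Crossings create large complete bipartite subgraphs, which destroy the planar structure, and for general families they obtained a ratio of $1.5+\eps$. To our knowledge, no better ratio has been published for polynomial time; see the recent account in~\cite{LPSXZ26}. Bhore and Chan~\cite{BC25} achieved the same ratio for unweighted rectangles in near-linear time.

Approximation schemes for general families have come from the dual problem, \ris. By the theorem of Nemhauser and Trotter~\cite{NT75}, any scheme for the dual yields one for vertex cover~\cite{BHR11,HP23}. Adamaszek and Wiese~\cite{AW13} gave a quasi-polynomial time scheme for the dual, and Chuzhoy and Ene~\cite{CE16} reduced the time to $n^{\poly(\log\log n,1/\eps)}$ in the unweighted case. The polynomial-time algorithms in~\cite{CW21,GKMMPW22,Mitchell21} have ratios bounded away from $1$. This route cannot lead to an EPTAS, since the dual has none even for unit squares unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{Marx05}.

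\subsection{Related Work}

\vc\ has a PTAS for weighted fat objects~\cite{EJS05} and an EPTAS in disk graphs~\cite{LPSXZ23}. For string graphs, the intersection graphs of arbitrary curves, the published polynomial-time ratios are $1.9999$ with weights~\cite{LPSXZ24,DRSW26} and $11/6$ without them~\cite{BR25}. Quasi-polynomial time schemes are known for polygons~\cite{AHW19}, and more generally for graphs that exclude a fixed induced minor~\cite{BC26,LPSXZ26}.

\subsection{Applications and Motivation}

Rectangle graphs model conflicts between map labels~\cite{AKS98} and between advance reservations of a linear resource~\cite{LNO02}. When most requests can be served, the informative quantity is the weight of those rejected, and this is what a vertex cover measures~\cite{BHR11}. Such instances can be large, so it matters whether accuracy is paid for in the exponent of $n$. Unions of a few rectangles arise in the same settings, for example as a label together with its leader line, or as a reservation whose extent changes over time.

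\subsection{Results and Techniques}

Fix a positive integer $t$. A \emph{shape} is a connected union of $t$ closed axis-parallel rectangles, so rectangles are the case $t=1$. Our main result extends the EPTAS of~\cite{BHR11} to all families, allows weights, and makes the dependence on $n$ almost linear.

\begin{theorem}\label{thm:main}
Given $\eps>0$ and a family of $n$ weighted shapes, a $(1+\eps)$-approximate minimum weight vertex cover of its intersection graph can be computed deterministically in $2^{\poly(1/\eps)}\cdot n^{1+o(1)}$ time.
\end{theorem}

The $o(1)$ term does not depend on $\eps$. The proof also shows that $n^{1+o(1)}$ time suffices for a ratio of $1+(\log n)^{-c}$, where $c>0$ depends only on $t$. Since the unweighted problem is NP-hard, the dependence on $1/\eps$ cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$.

We avoid the lower bound of~\cite{Marx05} by approximating independent sets additively. Let $w(\calR)$ be the total weight of $\calR$, and let $\alpha(\calR)$ be the maximum weight of a subfamily of pairwise disjoint shapes.

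\begin{theorem}\label{thm:additive}
Given $\eta>0$ and a family $\calR$ of $n$ weighted shapes, an independent set of weight at least $\alpha(\calR)-\eta\cdot w(\calR)$ can be computed deterministically in $2^{\poly(1/\eta)}\cdot n^{1+o(1)}$ time.
\end{theorem}

A rectangle graph with clique number $\omega$ can be colored with $O(\omega^2)$ colors~\cite{AG60}, so it satisfies $\alpha(\calR)=\Omega(w(\calR)/\omega^2)$. This gives the following consequence.

\begin{corollary}
If no point lies in more than $\omega$ rectangles, then weighted \ris\ can be approximated within $1+\eps$ in $2^{\poly(\omega/\eps)}\cdot n^{1+o(1)}$ time.
\end{corollary}

The algorithm of Theorem~\ref{thm:additive} recursively splits the plane into regions. In each region it guesses a few members of the solution that have large neighborhoods, and then removes a balanced separator. A separator costs roughly the square root of the weighted number of edges. Our first ingredient is an amortized analysis, which shows that all these costs together are a small fraction of $w(\calR)$, although only a few guesses are made per level.

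The recursion has logarithmically many levels, so exploring all guesses would still put $\eps$ into the exponent of $n$. We therefore group the levels into phases of sublogarithmic length. At the end of a phase every region is \emph{rounded}, so that different sequences of guesses lead to the same subproblems. It is not enough to round to regions with $k$ corners, as there are $n^{\Theta(k)}$ of them. Our second ingredient is a rounding with the following property: once one part of a region is known, each adjacent part is one of only polylogarithmically many candidates. This would fail if a thin horizontal part could be attached to any of the thin vertical parts that cross it. However, an independent set never uses both of two crossing parts.

Several ideas come from earlier work. Dynamic programming over regions of low complexity is due to Adamaszek and Wiese~\cite{AW13}, and Chuzhoy and Ene~\cite{CE16} combined it with phases and coarse grids. Playing dense parts of a graph against separators whose size depends on the number of edges appears in~\cite{FP11,KL24}, and in weighted form in~\cite{BC26}. As in~\cite{BHR11}, we work through a tree decomposition of an auxiliary graph. Anchoring boxes at the lines of a binary subdivision is borrowed from Aronov, Ezra and Sharir~\cite{AES10}.

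Our constants are far too large for practical use. The rounding relies on axis-parallel sides, and we make no claim about shapes with arbitrary directions.

\section{Preliminaries}

Constants hidden in $O(\cdot)$ and $\poly(\cdot)$ may depend on $t$. Logarithms are to base $2$, and an arithmetic operation on input weights takes unit time. Weights are positive. For a subfamily $A$, we write $w(A)$ for its total weight and $\opt(A)=w(A)-\alpha(A)$ for the minimum weight of a vertex cover of its intersection graph.

A shape is given as an ordered list of $t$ rectangles, which may be degenerate or repeated. It has $4t$ \emph{coordinates} and $4t$ \emph{corners}, namely those of its rectangles. Slightly enlarging all rectangles and replacing coordinates by their ranks does not change the intersection graph. We may thus assume that the $2tn$ $x$-coordinates are distinct elements of $\{0,\ldots,M-1\}$, and likewise the $y$-coordinates, where $M\le 4tn$ is a power of two.

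Two rectangles with integer corners meet if and only if they share an integer point, so we work in $\Omega=\{0,\ldots,M-1\}^2$. An \emph{interval} is a set of consecutive integers, and a \emph{box} is a product of two intervals. An interval is \emph{dyadic} if it has the form $\{a2^i,\ldots,(a+1)2^i-1\}$.

We use range trees~\cite{BCKO08} without further comment. When shapes are viewed as points of $\mathbb{Z}^{4t}$, those that meet a given shape form $O(1)$ disjoint orthogonal ranges. After near-linear preprocessing, we can therefore find one of them or compute their total weight in polylogarithmic time, also under deletions.

The only structural tool we need is the following.

\begin{theorem}[Matou\v{s}ek~\cite{Mat14}; Bodlaender \emph{et al.}~\cite{BGHK95}]\label{thm:tw}
Given the intersection graph of $\nu\ge2$ connected polygonal sets in the plane, with $e$ edges, one can compute in $\poly(\nu)$ time a tree decomposition whose bags have size $O((1+\sqrt e)\log^3\nu)$.
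\end{theorem}

Indeed, such graphs are string graphs, and Matou\v{s}ek proved that string graphs with $e\ge2$ edges have balanced separators of size $O(\sqrt e\log e)$. Applying this recursively bounds the treewidth by $O((1+\sqrt e)\log^2\nu)$. The algorithm of~\cite{BGHK95} loses a further factor of $O(\log\nu)$.

We also use a standard fact about tree decompositions. If some cliques of a graph $H$ carry nonnegative weights, then there is a \emph{central} bag $X$: the cliques that meet any one component of $H-X$ carry at most half of the total weight. To find it, assign each clique to a bag containing it and take a weighted centroid of the tree.

The next lemma is a greedy substitute for the Nemhauser--Trotter reduction.

\begin{lemma}\label{lem:kernel}
For $0<\eps\le1$, one can compute in $n\log^{O(1)}n$ time disjoint subfamilies $F,\calR'\subseteq\calR$ such that every edge with no endpoint in $F$ has both endpoints in $\calR'$, and
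\[
w(\calR')\le (2/\eps)\,\opt(\calR),\qquad w(F)+\opt(\calR')\le(1+\eps)\,\opt(\calR).
\]
\end{lemma}

\begin{proof}
Give each shape $u$ a supply of $w(u)/\eps$ and a capacity of $w(u)$. Process the shapes in turn. While the current shape has supply left and a neighbor with capacity left, ship as much as possible to that neighbor. Every shipment exhausts a supply or a capacity, so $O(n)$ range queries suffice.

Let $F$ consist of the shapes whose supply is exhausted, and let $\calR'$ consist of the other shapes whose capacity is exhausted. If $u,v\notin F$ are adjacent, then both have supply left, so both have exhausted their capacity and lie in $\calR'$.

Let $C$ be an optimal vertex cover. Every shipment has its sender or its receiver in $C$. The total amount shipped is thus at most $(1/\eps+1)w(C)$, and this bounds $w(\calR')$. Shapes in $F\setminus C$ ship only to $C$, so $w(F\setminus C)\le\eps w(C)$. Finally, $C\cap\calR'$ is a vertex cover of $\calR'$. Hence $w(F)+\opt(\calR')\le w(F\setminus C)+w(C)\le(1+\eps)w(C)$.
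\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:additive}. Compute an independent set $I$ of $\calR'$ with $\eta=\eps^2/2$. Then $F\cup(\calR'\setminus I)$ is a vertex cover of weight at most $w(F)+\opt(\calR')+\eta\,w(\calR')\le(1+2\eps)\opt(\calR)$, and we rescale $\eps$.

The rest of the paper proves Theorem~\ref{thm:additive}, for $\eta\le 1$. Measure the weights in units of $\eta\,w(\calR)/n$, round them down, and drop the shapes of weight zero. This changes the weight of any subfamily by at most $\eta\,w(\calR)$. After halving $\eta$, we may therefore assume that the weights are positive integers with $w(\calR)\le n/\eta$. Let $\ell$ be the least integer such that
\[
2^\ell\ge\max\{M,n/\eta\},\qquad \ell\ge\eta^{-200t},\qquad \ell\ge\ell_0,
\]
where $\ell_0$ is a sufficiently large constant. Thus $\ell=O(\log n+\eta^{-200t})$. We set
\[
K=\ceil{\ell^{1/(100t)}},\qquad D=\ell^{4t+3},\qquad \Lambda=c_0\log^3\ell,
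\]
where $c_0$ is a constant fixed in the proof of Lemma~\ref{lem:cut}.

\section{Cutting a Region}

The algorithm works with a subfamily $V\subseteq\calR$, obtained in Lemma~\ref{lem:links} by discarding a small amount of weight. A \emph{region} is any subset $P\subseteq\Omega$. Its \emph{content} $V(P)$ consists of the shapes of $V$ contained in $P$, and we write $w(P)=w(V(P))$. The \emph{degree} $d_P(u)$ is the total weight of the shapes in $V(P)$ that meet $u$, including $u$ itself. The \emph{mass} of a family $A$ is
\[
m(A)=\sum_{u,v\in A:\ u\cap v\ne\emptyset}w(u)w(v),
\]
where the sum is over ordered pairs and includes those with $u=v$.

\subsection{Grids and fences}

A \emph{grid} partitions the $x$-range into intervals called columns and the $y$-range into intervals called rows. A \emph{cell} is the product of a column and a row. The \emph{hull} of a box or a shape is the union of the cells that it meets. Two shapes belong to the same \emph{class} if their corresponding coordinates lie in the same columns and rows. They then have the same hull. A grid with at most $g$ columns and at most $g$ rows has at most $g^{4t}$ classes.

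Consider a weighted family of shapes of total weight at most $3W$, and an integer $r\ge1$. Call a column or row \emph{wide} if it has more than one element. An \emph{$r$-grid} for this family and $W$ is a grid in which, for each wide column or row, the shapes with a coordinate in it weigh at most $W/r$. A greedy scan produces an $r$-grid with $O(r)$ columns and rows. A shape is \emph{close} to a class $c$ if some wide column or row contains both one of its coordinates and a coordinate of the members of $c$.

\begin{lemma}\label{lem:close}
In an $r$-grid, the shapes close to a class $c$ weigh at most $4tW/r$. If $u\in c$ and $v$ are disjoint but their hulls meet, then $v$ is close to $c$.
\end{lemma}

\begin{proof}
The coordinates of $c$ lie in at most $4t$ columns and rows, which gives the first claim. For the second, take a box of $u$ and a box of $v$ whose hulls meet. The boxes are disjoint, so one of them ends before the other begins, say in the $x$-direction. Since their hulls share a column, these two distinct coordinates lie in the same column, and that column is wide.
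\end{proof}

We next define a measure of the complexity of a region. A \emph{horizontal fence} of $P$ is a set of boxes of height one, called \emph{bars}, that lie in $\Omega\setminus P$ and cover every point of $\Omega\setminus P$ that is vertically adjacent to a point of $P$. The maximal horizontal runs of $\Omega\setminus P$ that contain such a point form a minimum fence, and its bars are pairwise disjoint. Vertical fences are defined symmetrically. Let $f(P)$ be the larger of the sizes of a minimum horizontal fence and a minimum vertical fence.

\begin{lemma}\label{lem:fence}
Let $P$ and $U$ be regions.
\begin{compactenum}[(i)]
\item $P$ is a union of cells of a grid with at most $2f(P)+1$ columns and rows.
\item If $U$ is a union of cells of a grid with at most $g$ columns and rows, then $f(U)\le2g^2$.
\item A horizontal fence of $U$, together with those bars of a horizontal fence of $P$ that meet $U$, is a horizontal fence of $P\cap U$. The same holds for vertical fences.
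\end{compactenum}
\end{lemma}

\begin{proof}
For (i), if the horizontal sections of $P$ at heights $y$ and $y+1$ differ, then every horizontal fence has a bar at one of these two heights. Columns are treated in the same way. For (ii), use the top and bottom lines, or the left and right lines, of every cell outside $U$. For (iii), consider a point outside $P\cap U$ that is vertically adjacent to $P\cap U$. If it is outside $U$, it is covered by the fence of $U$. Otherwise it is covered by a bar of the fence of $P$, and this bar meets $U$.
\end{proof}

In particular, deleting the points of one shape from $P$ increases $f(P)$ by $O(1)$. All our regions will have $f(P)=\ell^{O(1)}$. We store a region as its coarsest grid together with the set of its cells, so operations on regions take $\ell^{O(1)}$ time.

\subsection{The separator}

The following lemma halves the weight and the mass of a region. It also nearly halves its complexity, up to an additive term that depends only on the resolution $r$.

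\begin{lemma}\label{lem:cut}
Let $P$ be a region with $f(P)=\ell^{O(1)}$, let $A\subseteq V(P)$, let $W\ge w(P)$ be positive, and let $1\le r\le\ell^4$ be an integer. Put
\[
\sigma=\Lambda\left(\sqrt{m(A)}+W/\sqrt r\right).
\]
In $(1+|V(P)|)\cdot\ell^{O(1)}$ time one can compute $O(r^2)$ pairwise disjoint regions $P_1,P_2,\ldots\subseteq P$ such that:
\begin{compactenum}[(a)]
\item the shapes of $A$ that are contained in no $P_i$ weigh at most $\sigma$;
\item $w(P_i)\le W/2$ and $m(A\cap V(P_i))\le m(A)/2$ for every $i$;
\item $f(P_i)\le(1/2+\sigma/W)f(P)+O(r^2)$ for every $i$.
\end{compactenum}
\end{lemma}

\begin{proof}
Take a minimum horizontal fence $\Sigma$ of $P$. If $|\Sigma|\ge r$, give each bar weight $W/|\Sigma|$. Otherwise replace $\Sigma$ by the empty set; its bars are absorbed by the $O(r^2)$ term in (c). Treat a minimum vertical fence $\Sigma'$ in the same way. Regard the bars as shapes, and construct an $r$-grid for $A\cup\Sigma\cup\Sigma'$ and $W$.

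Let $H$ be the intersection graph of the hulls of the members of $A\cup\Sigma$. The bars of $\Sigma$ are disjoint from each other and from the shapes of $A$. By Lemma~\ref{lem:close}, the sum of $w(u)w(v)$ over ordered pairs whose hulls meet is therefore at most
\[
\mu=m(A)+W^2/r+2W\cdot4tW/r.
\]
Let $q=O(r)^{4t}$ bound the number of classes, and set $\tau=W/(qr)$. For each class $c$, take $\ceil{w(c)/\tau}$ copies of its hull, where $w(c)$ counts only members of $A\cup\Sigma$. Let $H'$ be the intersection graph of these copies. It has at most $3qr=\ell^{O(1)}$ vertices, and its number of edges is at most
\[
\mu/\tau^2+4qW/\tau+q^2=O\big((m(A)+W^2/r)/\tau^2\big).
\]
The hulls, viewed as unions of real rectangles, are connected. Hence Theorem~\ref{thm:tw} yields a tree decomposition of $H'$ with bags of size at most $\sigma/(4\tau)$, provided that $c_0$ is large enough.

For a bag $X$, let $S_X$ consist of the members of $A\cup\Sigma$ in those classes all of whose copies lie in $X$. Then $w(S_X)\le\tau|X|\le\sigma/4$. Moreover, the copies outside $X$ that belong to one component of $H-S_X$ all lie in one component of $H'-X$.

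For each $u\in V(P)$, fix a point $p_u\in u$. The copies containing $p_u$ form a clique $Q_u$, possibly empty. Choose a central bag for each of the following three weightings:
\begin{compactenum}
\item the clique $Q_u$ has weight $w(u)$, for each $u\in V(P)$;
\item the clique $Q_u$ has weight $w(u)\cdot w(\{v\in A:u\cap v\neq\emptyset\})$, for each $u\in A$;
\item for each bar of $\Sigma$, the clique formed by the copies of its class has weight $1$.
\end{compactenum}
Repeat the construction with $\Sigma'$ in place of $\Sigma$, and choose a fourth bag using the third weighting. Let $S$ be the union of the four sets $S_X$, so that $w(S)\le\sigma$.

Consider the intersection graph of the hulls of the shapes in $A\setminus S$. Let $U_i$ be the union of the hulls in its $i$-th component, and let $P_i=P\cap U_i$. The sets $U_i$ are pairwise disjoint unions of cells, so there are $O(r^2)$ of them. Every shape in $A\setminus S$ lies in some $P_i$, which proves (a).

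Fix $i$. For each of the four bags $X$, the shapes that define $U_i$ lie in one component of $H-S_X$, and so correspond to one component of $H'-X$. If $u\in V(P_i)$, then $p_u\in U_i$, and hence $Q_u$ meets this component. The first two weightings have totals $w(P)$ and $m(A)$, so (b) follows.

Now let $X$ be the third bag. A bar of $\Sigma$ that meets $U_i$ either lies in $S_X$, or lies in the component of $H-S_X$ that contains the shapes defining $U_i$. There are at most $(\sigma/W)|\Sigma|$ bars of the first kind and at most $|\Sigma|/2$ of the second. The same holds for $\Sigma'$, and Lemma~\ref{lem:fence} gives (c).

The weights in the second weighting are found by range searching. All other work consists of scanning or sorting $V(P)$, and of computations on objects of size $\ell^{O(1)}$.
\end{proof}

\section{Rounding a Region}\label{sec:round}

In this section we replace a region of small complexity by a few subregions, taken from a family in which each shape appears only $2^{o(\ell)}$ times.

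\subsection{Links and atoms}

A \emph{scale} is a number $W\in\{1,2,4,\ldots,2^\ell\}$. Give every corner of every shape $u\in\calR$ the weight $w(u)$. A subset of $\Omega$ is \emph{$W$-light} if the corners in it weigh at most $DW$.

An interval is \emph{anchored} if it is a prefix or a suffix of a dyadic interval. Every interval is a union of at most two anchored intervals: split it at the midpoint of the smallest dyadic interval that contains it. A box is anchored if its $x$-interval is. Two shapes, possibly equal, are \emph{$W$-linked} if some $W$-light anchored box contains a corner of each.

\begin{lemma}\label{lem:links}
In $n\cdot\ell^{O(1)}$ time one can compute $V\subseteq\calR$ with $w(\calR\setminus V)=O(w(\calR)/\ell)$ such that, for every scale $W$ and every $v\in V$, the shapes $W$-linked to $v$ weigh $O(D^2W)$.
\end{lemma}

\begin{proof}
Fix $W$ and a corner $p$. Choose a dyadic interval containing the $x$-coordinate of $p$, one of the two ends of this interval, and a vertical direction. Consider the boxes whose $x$-interval runs from the chosen end to $p$, and whose $y$-interval starts at $p$ and runs in the chosen direction. The largest $W$-light one, if there is any, is a \emph{window} of $p$. Each corner has $O(\ell)$ windows. If a $W$-light anchored box contains two corners, then the one nearer to the anchored end lies in a window of the other.

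For a shape $v$, let $a(v)$ be the sum of the weight of $p$ over all triples consisting of a corner $p$, a window of $p$, and a corner of $v$ in that window. Since windows are light,
\[
\sum_{v\in\calR}w(v)a(v)=O(\ell DW)\cdot w(\calR).
\]
Discard all $v$ with $a(v)>D^2W$. They weigh $O(\ell/D)\cdot w(\calR)$, and the total over all scales is $O(\ell^2/D)\cdot w(\calR)=O(w(\calR)/\ell)$.

A shape linked to a remaining shape $v$ either has a corner in a window of a corner of $v$, or contributes to $a(v)$. These shapes weigh at most $O(\ell DW)+D^2W$. The windows are found by binary search with range counting, and the values $a(v)$ by weighted stabbing queries on the windows.
\end{proof}

Prescribe a dyadic interval for each of the $4t$ coordinates, and take all shapes of $V$ whose coordinates lie in these intervals. If they weigh at least $W/D$, we call this set an \emph{atom} of scale $W$. Each shape belongs to at most $(\ell+1)^{4t}$ atoms of a given scale. By Lemma~\ref{lem:links}, for every $v\in V$, the number of atoms all of whose members are $W$-linked to $v$ is at most
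\begin{equation}\label{eq:Delta}
\Delta=(\ell+1)^{4t}\cdot O(D^3)=\ell^{O(1)}.
\end{equation}
The \emph{atom graph} of scale $W$ joins two atoms if every member of one is $W$-linked to every member of the other. Its maximum degree is at most $\Delta$.

\subsection{The rounding procedure}

Let $P$ be a region with $w(P)>0$ and $f(P)=O(K^{16})$, and let $W$ be the smallest scale with $W\ge w(P)$. A \emph{rounding} of $P$ produces subregions, called its \emph{children}, as follows.

\begin{enumerate}
\item If $P$ is not $W$-light, stop with no children.

\item Take the grid of Lemma~\ref{lem:fence}(i), and split each column into at most two anchored intervals. The number of classes is at most $\kappa=O(K^{64t})=O(\ell^{0.64})$. Since $P$ is a union of cells, a class of $V$ that meets $V(P)$ is contained in $V(P)$, and its hull is contained in $P$.

\item Each class $c\subseteq V(P)$ is specified by $4t$ intervals. Partition each of them into at most $2\ell$ dyadic intervals. This partitions $c$ into at most $(2\ell)^{4t}$ parts. Let $c^\circ$ be the union of those parts that are atoms of scale $W$. If $c^\circ\ne\emptyset$, take for each $i\le t$ the bounding box of the $i$-th boxes of the members of $c^\circ$. The union of these $t$ boxes is the \emph{core} of $c$. It lies in the hull of $c$.

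\item Two boxes \emph{cross} if the $x$-interval of one extends beyond that of the other on both sides, while the reverse holds for the $y$-intervals. Two distinct classes \emph{conflict} if the hull of a box of one crosses the hull of a box of the other. Choose a set $\calC$ of pairwise non-conflicting classes $c\subseteq V(P)$ with $c^\circ\ne\emptyset$.

\item Join two classes of $\calC$ if their cores meet. For each connected component, output the union of its cores as a child.
\end{enumerate}

The only choice is that of $\calC$, so $P$ has at most $2^\kappa$ roundings. Each takes $|V(P)|\cdot\ell^{O(1)}$ time. The children of a rounding are pairwise disjoint subsets of $P$. Each is a union of at most $t\kappa$ boxes, and so has $f=O(\kappa^2)$.

\begin{lemma}\label{lem:roundloss}
Suppose that $P$ is $W$-light and $O\subseteq V(P)$ is independent. Then $P$ has a rounding in which the members of $O$ contained in no child weigh $O(w(P)/\ell^2)$.
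\end{lemma}

\begin{proof}
If the hulls of two boxes cross, then one box spans the $x$-interval of the other and the other spans its $y$-interval, so the boxes meet. Thus every member of a class meets every member of a conflicting class. It follows that the classes $c$ with $c\cap O\ne\emptyset$ and $c^\circ\ne\emptyset$ form a valid choice of $\calC$. With this choice, every member of $O$ that lies in some $c^\circ$ is contained in a child. The other members weigh at most $\kappa(2\ell)^{4t}W/D=O(w(P)/\ell^2)$.
\end{proof}

The next lemma is the reason that the exponent of $n$ does not depend on $\eta$.

\begin{lemma}\label{lem:count}
Each shape of $V$ is contained in at most $\ell^{O(\kappa)}$ distinct regions that occur as a child of a rounding, taken over all regions $P$ and all their roundings.
\end{lemma}

\begin{proof}
Consider a rounding of a $W$-light region $P$. We first prove the following claim.

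\medskip\noindent
\emph{If a shape $u$ has a corner in the hull of a class $c\subseteq V(P)$, then $u$ is $W$-linked to every member of $c$.}
\medskip

The corner lies in the hull $B$ of the $i$-th box of the members of $c$, for some $i$. Since $B\subseteq P$, all sub-boxes of $B$ are $W$-light. Let $J$ be the $x$-interval of $B$. If $J$ is anchored, then $B$ itself proves the claim.

Otherwise, let $I$ be the smallest dyadic interval containing $J$, and split $J$ at the midpoint of $I$ into two anchored intervals. This split falls between two columns. Indeed, suppose that it falls inside a column $C$. Then $I$ is also the smallest dyadic interval containing $C$. Since $C$ is anchored, it is a prefix or a suffix of $I$, and then so is $J$, a contradiction. Thus $B$ splits into two anchored boxes, one containing its first column and one containing its last column. Each of them contains a corner of every member of $c$, and one of them contains the corner of $u$. This proves the claim.

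In particular, any two members of a class are $W$-linked. Now suppose that the cores of two classes $c,c'\in\calC$ meet. Then the hull of a box of $c$ meets the hull of a box of $c'$, and these two hulls do not cross. Of two boxes that meet without crossing, one contains a corner of the other. Both hulls are unions of cells, so one contains an entire corner cell of the other. Hence, after possibly exchanging $c$ and $c'$, every member of $c'$ has a corner in the hull of $c$. By the claim, every member of $c'$ is $W$-linked to every member of $c$.

Let $R$ be a child that contains $u\in V$. It is a union of at most $t\kappa$ boxes. Each coordinate of each of these boxes is the minimum or the maximum of one of the $4t$ coordinates over some atom in the corresponding class. Choose one such atom for each coordinate. This gives a set $Y$ of at most $4t\kappa$ atoms, with at least one from each class in the component that defines $R$. By the previous paragraph, $Y$ is connected in the atom graph. By the claim, some atom of $Y$ consists entirely of shapes that are $W$-linked to $u$.

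It remains to count. There are $\ell+1$ choices for $W$ and, by~\eqref{eq:Delta}, at most $\Delta$ choices for this atom. The set $Y$ is the vertex set of a walk of length at most $8t\kappa$ that starts there, so it has at most $(\Delta+1)^{8t\kappa}$ choices. Given $Y$, the region $R$ is described by at most $4t\kappa$ coordinates, each one of $O(\kappa)$ values. The product of these numbers is $\ell^{O(\kappa)}$.
\end{proof}

\section{An EPTAS for General Rectangle Graphs}

\subsection{Our algorithm}

Let $P$ be a region with $W=w(P)>0$. A \emph{step} on $P$ at resolution $r$ is the following procedure.

\begin{enumerate}
\item Make at most $K^2$ \emph{picks}. To make a pick, compute an $\ell^4$-grid for the current content and $W$, and choose a nonempty class. Add its first member $x$, in input order, to the solution, and delete the points of $x$ from the region. Let $P'$ be the region left after all picks.

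\item Either stop with no children, or choose a power of two $\theta$ with $1\le\theta\le3W/K^2$ and let $A=\{u\in V(P'):d_{P'}(u)\le\theta\}$.

\item Apply Lemma~\ref{lem:cut} to $P'$, $A$, $W$ and $r$. The resulting regions with nonempty content are the children of the step.
\end{enumerate}

A step has $\ell^{O(K^2)}$ possible sequences of choices. It is \emph{fine} if $r=\ell^4$ and \emph{coarse} if $r=K^8$. A \emph{phase} consists of
\[
L=\ceil{\ell/K^3}\text{ levels of fine steps},\qquad L'=12\ceil{\log\ell}\text{ levels of coarse steps},
\]
and one level of roundings, in this order. Each level is applied to the children of the previous one. Every child of a rounding starts a new phase.

The algorithm computes $V$ by Lemma~\ref{lem:links} and, if $V\neq\emptyset$, starts a phase on $\Omega$. At each step or rounding it tries all choices and solves the children recursively. It keeps the choice that maximizes the weight of the picks plus the weights of the children's solutions. The result for a region that starts a phase is stored in a dictionary, and is reused whenever the same region starts a phase again.

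The picks of a step are disjoint from each other and from its children, and the children are pairwise disjoint subsets of $P$. Hence the output is an independent set. Every step halves the weight, so a branch of the recursion has at most $\ell+1$ steps, and therefore $O(K^3)$ phases.

\begin{lemma}\label{lem:time}
Every region in the recursion has $f=O(\ell^8)$, and every region that is rounded has $f=O(K^{16})$. The algorithm runs in $n\cdot2^{O((\ell\log\ell)/K)}$ time.
\end{lemma}

\begin{proof}
In a step we have $m(A)\le\theta W\le3W^2/K^2$. Thus $\sigma/W\le\Lambda(\sqrt3/K+1/\sqrt r)\le1/10$, since $\ell\ge\ell_0$. The picks increase $f$ by $O(K^2)$, so every child $P_i$ satisfies
\[
f(P_i)\le0.6f(P)+O(r^2).
\]
A phase starts with $f=O(\kappa^2)=O(\ell^2)$, so $f=O(\ell^8)$ throughout. After the coarse steps, $f\le0.6^{L'}\cdot O(\ell^8)+O(K^{16})=O(K^{16})$.

Consider a phase that starts on a region $R$. The number of steps and roundings explored in it, over all choices and all children, is at most
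\[
\ell^{O(K^2(L+L'))}\cdot2^{\kappa}=2^{O((\ell\log\ell)/K)}.
\]
Each takes $|V(R)|\cdot\ell^{O(1)}$ time, including dictionary lookups and the extraction of the children's contents from the parent's content. By Lemma~\ref{lem:count}, the sum of $|V(R)|$ over all distinct regions that start a phase is at most $n\cdot\ell^{O(\kappa)}$. Since $\kappa=O(\ell/K)$, the time bound follows.
\end{proof}

\subsection{The analysis}

We describe one particular way of making the choices, called the \emph{reference run}. The algorithm returns at least the total weight picked in this run. Every region $P$ of the run carries an independent set $O\subseteq V(P)$. At the root, $O$ is a maximum weight independent set of $V$. A child inherits the members of $O$ that it contains, and a branch ends when $O$ is empty. We bound the \emph{loss}, which is the initial weight of $O$ minus the total weight picked.

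At a rounding of a light region, use the choice from Lemma~\ref{lem:roundloss}. At a step on a region of weight $W$, make picks until $O$ is empty or $K^2$ picks have been made. For each pick, take a member $o\in O$ of maximum degree in the current region, and choose its class $c$. Let $x\in c$ be the shape that is picked, and remove from $O$ both $o$ and all members that meet $x$.

The shapes $x$ and $o$ have the same hull. By Lemma~\ref{lem:close}, a shape that meets exactly one of them is close to $c$. If $x\ne o$, then $o$ is also close to $c$, because $x$ and $o$ have distinct coordinates in a common column. This has two consequences:
\begin{compactitem}
\item The pick loses at most $4tW/\ell^4$. If $x=o$, it loses nothing, and otherwise all members removed from $O$ are close to $c$.
\item The weight of the content drops by at least the degree of $o$ minus $4tW/\ell^4$.
\end{compactitem}

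Suppose that $O$ is still nonempty after $K^2$ picks, and let $k$ be the total drop in the weight of the content. Let $\theta$ be the least power of two that is at least the maximum degree of a member of $O$ in $P'$. Degrees never increase, so the shape $o$ in each pick had degree at least $\theta/2$. Therefore
\begin{equation}\label{eq:theta}
\theta\le 2k/K^2+8tW/\ell^4\le3W/K^2 .
\end{equation}
Thus $\theta$ is a valid choice. It gives $O\subseteq A$, so the application of Lemma~\ref{lem:cut} loses at most $\sigma$.

The steps and roundings of the reference run form a tree. All nodes at one depth are of the same kind, and two nodes have disjoint regions unless one is an ancestor of the other. Call a step that applies Lemma~\ref{lem:cut} a \emph{cut}. For a cut $z$, write $W_z$, $k_z$, $\theta_z$ and $A_z$ for the quantities above, $P_z$ for the region left after its picks, and $m_z=m(A_z)\geq1$. A shape removed from the content by a pick never returns, so $\sum_zk_z\le w(\calR)$. The weights of the regions at any one depth sum to at most $w(\calR)$, so $\sum_zW_z\le(\ell+1)w(\calR)$.

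The key estimate is the following.

\begin{lemma}\label{lem:amortize}
The cuts of the reference run satisfy $\sum_z\sqrt{m_z}=O(w(\calR)/K)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:theta}, the cuts with $\sqrt{m_z}\le K\theta_z$ contribute at most
\[
\sum_z\left(2k_z/K+8tKW_z/\ell^4\right)=O(w(\calR)/K).
\]
We charge the other cuts to individual shapes.

Let $\lambda(u)$ be the largest depth of a cut $z$ with $u\in V(P_z)$, or $-1$ if there is none. Let $d^*(u)$ be the total weight of the shapes $v\in V$ that meet $u$ and have $\lambda(v)\ge\lambda(u)$. This includes $u$, so $d^*(u)>0$.

Suppose that $u\in V(P_z)$, and let $v$ be counted in $d^*(u)$. Since $\lambda(v)$ is at least the depth of $z$, the shape $v$ lies in $P_{z'}$ for some cut $z'$ at the same depth as $z$. As $v$ meets $u$, we have $z'=z$. Hence $d^*(u)\le d_{P_z}(u)$, and in particular
\begin{equation}\label{eq:dstar}
d^*(u)\le\theta_z\qquad\text{for all }u\in A_z.
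\end{equation}

For $i\ge0$, let $Z_i$ be the set of cuts with $\sqrt{m_z}>K\theta_z$ and $2^i\le\sqrt{m_z}<2^{i+1}$. Let $E_z$ be the set of ordered pairs $(u,v)$ of intersecting shapes in $A_z$, including those with $u=v$. Give such a pair mass $w(u)w(v)$, so that $E_z$ has mass $m_z$. Let $\mu_i$ be the mass of the union $\bigcup_{z\in Z_i}E_z$, in which each pair is counted once. In every pair, one of the two shapes is counted in $d^*$ of the other. Therefore~\eqref{eq:dstar} gives
\begin{equation}\label{eq:mu}
\mu_i\le2\sum_{u:\ d^*(u)<2^{i+1}/K}w(u)d^*(u).
\end{equation}

We claim that $|Z_i|\le4\mu_i/4^i$. The ancestor relation makes $Z_i$ a forest. Suppose that $z$ has at most one child in this forest. Then all proper descendants of $z$ in $Z_i$ have their regions inside a single child of the cut $z$. By Lemma~\ref{lem:cut}(b), the pairs of $E_z$ that occur again in these descendants have mass at most $m_z/2$. So pairs of mass at least $4^i/2$ occur at $z$ and at none of its proper descendants in $Z_i$.

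These sets of pairs are disjoint for different $z$, because incomparable cuts have disjoint regions. The forest thus has at most $2\mu_i/4^i$ nodes with at most one child. The nodes with two or more children are no more numerous than the leaves, and the claim follows.

Combining the claim with~\eqref{eq:mu}, we obtain
\[
\sum_{i\ge0}\sum_{z\in Z_i}\sqrt{m_z}
\le\sum_{i\ge0}\frac{8\mu_i}{2^i}
\le16\sum_{u}w(u)d^*(u)\sum_{i:\ 2^i>Kd^*(u)/2}2^{-i}
\le\frac{64\,w(\calR)}{K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We bound each source of loss as a fraction of $w(\calR)$.
\begin{itemize}
\item The shapes discarded in Lemma~\ref{lem:links} account for $O(1/\ell)$.

\item There are at most $\ell+1$ levels of steps, and each step makes at most $K^2$ picks. The picks therefore lose $O(K^2/\ell^3)$.

\item A cut $z$ at resolution $r$ loses at most $\Lambda(\sqrt{m_z}+W_z/\sqrt r)$. By Lemma~\ref{lem:amortize}, the first terms sum to $O(\Lambda/K)$. The second terms sum to $O(\Lambda/\ell)$ over the fine cuts. There are $O(K^3\log\ell)$ levels of coarse cuts, each with $\sqrt r=K^4$, so these contribute $O((\Lambda\log\ell)/K)$.

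\item Consider one level of roundings. By Lemma~\ref{lem:roundloss}, the light regions lose $O(1/\ell^2)$. A region $P$ that is not light loses at most $w(P)$, and it contains corners of weight more than $D\cdot w(P)$. The regions are disjoint and all corners together weigh $4t\cdot w(\calR)$, so these regions lose at most $4t/D$. There are $O(K^3)$ such levels, for a total of $O(K^3/\ell^2)$.
\end{itemize}
The sum is $O((\log^4\ell)/K)$. Since $\ell\ge\ell_0$, this is at most $\ell^{-1/(200t)}\le\eta$. The algorithm therefore returns an independent set of weight at least $\alpha(\calR)-\eta\,w(\calR)$.

By Lemma~\ref{lem:time}, the running time is $n\cdot2^{O(\ell^{\beta})}$, where $\beta=1-1/(200t)$. Since $\ell=O(\log n+\eta^{-200t})$, this is at most
\[
2^{O(\eta^{-200t})}\cdot n\cdot2^{O((\log n)^{\beta})}=2^{\poly(1/\eta)}\cdot n^{1+o(1)}.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:kernel}, this proves Theorem~\ref{thm:main}. If $\eta=(\log n)^{-1/(200t)}$, then $\ell=O(\log n)$ and the entire running time is $n^{1+o(1)}$. The resulting vertex cover is within a factor of $1+O((\log n)^{-1/(400t)})$ of the optimum.

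\end{document}
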